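\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm,hyperref}
\usepackage[margin=2.8cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{Remark}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\bn}{\mathbf n}
\newcommand{\eps}{\varepsilon}
\newcommand{\an}[1]{\langle #1 \rangle}

\begin{document}

\title{Propagation of chaos in wave turbulence for full solutions, and the Euler dynamics beyond the logarithmic regime}
\author{Claude}
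\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove propagation of chaos for the full solutions of a generic equation with Gaussian data on a torus of size $L$, on an optimal time scale and with optimal decay of all cumulants. We then turn to the incompressible Euler equation, for which the amplitude was so far required to be $O((\ln L)^{-1/2})$. After a local truncation of the datum we remove this requirement, keeping the rate $L^{-d/2}$, and in dimension two we reach all times.
\end{abstract}

\section{Introduction}

We study whether the Fourier modes of a nonlinear wave on a large torus stay independent and Gaussian when they start so.

For the cubic Schr\"odinger equation, Deng and Hani \cite{DHchaos} gave a positive answer on the kinetic time scale, building on their derivation of the kinetic equation \cite{DHfull}. That theory makes essential use of the dispersion relation. We refer to \cite{Naz} for the physical background, and to \cite{LS,DH19,CG,DK,VW} for other rigorous works. Kinetic equations are not our subject here.

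De Suzzoni \cite{dS} examined what survives when nothing is assumed on the dispersion, and obtained two results. By \cite[Theorem 1.1]{dS}, the Picard iterates of a generic equation satisfy Wick's formula up to $O(L^{-d/2})$, where $L$ is the size of the torus and $d$ its dimension. The constant grows factorially with the order of the iterates, so this is a statement on \emph{quasi-solutions}. By \cite[Theorem 1.2]{dS}, the same holds for the actual solution of one equation, the incompressible Euler equation, if the amplitude $\eps$ satisfies $\eps\sqrt{\ln L}\leq c$. Here $c$ depends on the time and on the order of the moment. We know of no later improvement of either result.

The first part of this paper treats the full solution of the generic equation. We reach the longest possible time for this class, with a constant independent of the order of the moment, and we bound the cumulant of order $R$ by $L^{-d(R-2)/2}$. The count of free frequencies in a pairing is that of \cite{dS}. We combine it with the Hardy--Littlewood majorant principle for even moments and with a trace estimate for the linearized operator. Such trace estimates are used in \cite{DH19,CG}; ours has to lose no power of $\ln L$.

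The second part goes beyond the logarithmic regime for the Euler equation. There we give up Picard iterates and differentiate the flow with respect to the Gaussian variables. This follows the second order Poincar\'e inequalities of Chatterjee \cite{Ch} and of Nourdin, Peccati and Reinert \cite{NPR}. Duerinckx \cite{Du} used a related idea for mean-field particle systems. An $L^4$ estimate on the gradient of a Fourier mode gives the rate $L^{-d/2}$ without any regularity of the initial spectrum.

\subsection{Framework and results}

Let $L\geq 3$, $V=(2\pi L)^d$, $\Lambda=\frac1L\Z^d$ and $\Lambda_*=\Lambda\smallsetminus\{0\}$. As in \cite{dS}, we consider
\begin{equation}\label{genEq}
\partial_t u=Ku+J(u,\dots,u)
\end{equation}
on $L\T^d=\R^d/(2\pi L\Z)^d$, where $u$ takes values in $\C^D$, $\widehat{Ku}(\xi)=i\omega(\xi)\hat u(\xi)$, and
\[
\widehat{J(f_1,\dots,f_N)}(\xi)=V^{-\frac{N-1}2}\sum_{\xi_1+\dots+\xi_N=\xi}\Psi(\xi_1,\dots,\xi_N)\big(\hat f_1(\xi_1),\dots,\hat f_N(\xi_N)\big).
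\]
Here $N\geq2$ and $\omega(\xi)$ is an arbitrary real number or Hermitian matrix. The $N$-linear map $\Psi(\xi_1,\dots,\xi_N)$ vanishes when $\sum\xi_j=0$, and for some $r\in[0,1]$,
\[
|\Psi(\xi_1,\dots,\xi_N)|\leq\max_j\an{\xi_j}^r .
\]
The initial datum is
\[
a_L(x)=V^{-1/2}\sum_{\xi\in\Lambda_*}a_\xi\, g_\xi\, e^{i\xi\cdot x}.
\]
The $g_\xi$ are standard complex Gaussian variables, independent except for the relation $g_{-\xi}=\bar g_\xi$. The sequence $a_\xi=a_{-\xi}\in\R^D$ is nonzero and finitely supported, and may depend on $L$. We set
\[
A=\max\{\an\xi \;|\; a_\xi\neq0\},\qquad \sigma=\sup_\xi|a_\xi|+\Big(V^{-1}\sum_\xi|a_\xi|^2\Big)^{1/2}.
\]
The Picard iterates are
\[
u_0(t)=e^{tK}a_L,\qquad u_{n+1}(t)=\sum_{n_1+\dots+n_N=n}\int_0^te^{(t-s)K}J(u_{n_1}(s),\dots,u_{n_N}(s))\,ds .
\]
We measure the failure of Wick's formula for a random field $v$ by
\[
\mathcal W_R(v)=\sup\Big|\E\prod_{l=1}^R\hat v^{(i_l)}(\xi_l)-\sum_{\mathcal O\in\mathcal P_R}\prod_{\{l,l'\}\in\mathcal O}\E\big(\hat v^{(i_l)}(\xi_l)\hat v^{(i_{l'})}(\xi_{l'})\big)\Big|.
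\]
The supremum is over all components $i_l$ and all $\xi_l\in\Lambda_*$, and $\mathcal P_R$ is the set of pairings of $\{1,\dots,R\}$.

At the endpoint $r=1$ we need a mild condition at infinity.

\begin{definition}\label{def:tame}
We call $\Psi$ \emph{tame} if there is $Q\geq2$ with the following property. For every $\rho\geq2$ and every $j$, the set $\{z\in\R^d\;|\;|z|\geq\rho^Q\}$ splits into at most $\rho^Q$ classes such that, for $z,z'$ in the same class and $|\xi_1|,\dots,|\xi_N|\leq\rho$,
\[
\Big|\frac{\Psi(\xi_1,\dots,\xi_j+z,\dots,\xi_N)}{\an z}-\frac{\Psi(\xi_1,\dots,\xi_j+z',\dots,\xi_N)}{\an{z'}}\Big|\leq\frac1\rho .
\]
\end{definition}

\begin{remark}
If $r<1$, every $\Psi$ is tame: take one class and $Q=3/(1-r)$. If the first quotient above equals $\Psi_j(z/|z|)+O(\rho/|z|)$ with $\Psi_j$ Lipschitz, then $\Psi$ is tame, the classes being thin cones. This covers equations of Korteweg--de Vries type. It also covers the Euler equation, for which $\Psi(\xi_1,\xi_2)(X,Y)=-i(\xi_2\cdot X)P(\xi_1+\xi_2)Y$, with $P$ the Leray projection.
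\end{remark}

\begin{theorem}\label{th:gen}
Let $\Psi$ be tame. There are constants $c>0$ and $(C_R)_{R\geq 2}$, depending only on $d,D,N,Q$, such that the following holds. Let $p\geq\ln(AL)$ and
\[
T=cA^{-r}(\sigma\sqrt p)^{1-N}.
\]
The event
\[
\mathcal E=\big\{|\hat u_n(t,\xi)|\leq c^{-1}\sigma\sqrt p\,e^{-2n}\ \text{ for all }n\in\N,\ \xi\in\Lambda,\ |t|\leq T\big\}
\]
has probability at least $1-e^{-2p}$. On $\mathcal E$, the series $u=\sum u_n$ converges on $[-T,T]$ to the unique analytic solution of \eqref{genEq} with datum $a_L$.

Let $|t|\leq T$ and $\tau=A^r\sigma^{N-1}|t|$. For all $\xi_l\in\Lambda_*$ and all $i_l$, the joint cumulant $\kappa_R$ of the variables $\one_{\mathcal E}\hat u^{(i_l)}(t,\xi_l)$, $1\leq l\leq R$, vanishes unless $\sum\xi_l=0$. For $R\geq2$,
\begin{equation}\label{est:cum}
|\kappa_R|\leq C_R\,\sigma^R\Big(\tau^{\lceil\frac{R-2}{N-1}\rceil}L^{-d(R-2)/2}+e^{-p}\Big).
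\end{equation}
In particular,
\begin{equation}\label{est:wick}
\mathcal W_R(\one_{\mathcal E}u(t))\leq C_R\,\sigma^R\big(\tau L^{-d/2}+e^{-p}\big),
\end{equation}
and $L^{-d/2}$ can be replaced by $L^{-d}$ when $R$ is even.
\end{theorem}

\begin{remark}
Take $p=d\ln(AL)$. Then \eqref{est:wick} extends the estimate of \cite[Theorem 1.2]{dS} to every tame equation, under a smallness condition independent of $R$. Appendix \ref{app} shows three things about the class as a whole. The time $(\sigma\sqrt{\ln L})^{1-N}$ is optimal, so that \cite[Theorem 1.1]{dS}, which needs no smallness, cannot hold for classical solutions. The first term in \eqref{est:cum} is attained for every $R$ when $N=2$. Finally, tameness cannot be dropped when $r=1$.
\end{remark}

We now consider the Euler equation in dimension $d\geq2$,
\begin{equation}\label{Euler}
\partial_tu+P(u\cdot\nabla u)=0,\qquad u=Pu .
\end{equation}
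We take $a_\xi=\eps a(\xi)$, where $a:\R^d\to\R^d$ is bounded, even and compactly supported, with $\xi\cdot a(\xi)=0$.

Multiplying the solution by the indicator of an event, as above and in \cite{dS}, amounts to erasing the whole datum as soon as it is too large at one point. This is the source of the logarithm. We propose to cut the datum only where it is large. Fix a real even $\chi\in\mathcal C_c^\infty(\R^d)$ equal to $1$ on the support of $a$, and $\Theta\in\mathcal C_c^\infty(\R^d,\R^d)$ with $\Theta(y)=y$ for $|y|\leq1$. For $H>0$, set
\[
a_L^H=P\chi(D)\big[H\,\Theta(a_L/H)\big],
\]
and let $u^H$ be the smooth solution of \eqref{Euler} with this datum. Note that $a_L^H=a_L$ when $\|a_L\|_{L^\infty}\leq H$.

To compare laws, for $\xi_1,\dots,\xi_m\in\Lambda_*$ distinct up to sign, we set
\[
\mathcal D(v;\xi_1,\dots,\xi_m)=\inf_Z\sup_f\big|\E f(\hat v(\xi_1),\dots,\hat v(\xi_m))-\E f(Z_1,\dots,Z_m)\big| .
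\]
Here $Z_1,\dots,Z_m$ are independent centred Gaussian vectors in $\C^d\simeq\R^{2d}$. The function $f$ is $\mathcal C^2$, and its gradient and Hessian have Euclidean (Hilbert--Schmidt) norm at most $1$.

\begin{theorem}\label{th:Euler}
There are positive constants $c$, $C$ and $(C_R)_R$, depending only on $d,a,\chi,\Theta$, such that for all $L\geq3$ and $0<\eps\leq H$,
\begin{equation}\label{est:datum}
\sup_\xi\E|\hat a_L^H(\xi)-\hat a_L(\xi)|^2\leq C\eps^2e^{-cH^2/\eps^2},\qquad \PP(\|a_L\|_{L^\infty}>H)\leq CL^de^{-cH^2/\eps^2}.
\end{equation}
Assume that $d=2$ and $t\in\R$, or that $d\geq3$ and $H|t|\leq c$. Then $u^H$ is smooth up to time $t$ for every realization, and for all $R$,
\begin{equation}\label{est:Euler}
\mathcal W_R(u^H(t))\leq\exp\big(C_Re^{CH|t|}\big)\,\frac\eps H\,\eps^RL^{-d/2}.
\end{equation}
Moreover, for all $m$ and all $\xi_1,\dots,\xi_m\in\Lambda_*$ distinct up to sign,
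\begin{equation}\label{est:law}
\mathcal D(\eps^{-1}u^H(t);\xi_1,\dots,\xi_m)\leq\exp\big(Ce^{CH|t|}\big)\,\frac\eps H\,mL^{-d/2}.
\end{equation}
\end{theorem}

No relation between $\eps$ and $L$ is assumed. In dimension two, one may fix $\eps$ and $t$ arbitrarily and let $H\to\infty$ with $H=o(\ln\ln L)$. The truncation then disappears from every initial mode, and the errors are $L^{-1+o(1)}$. By contrast, the regime of \cite{dS} forces the strength $\eps|t|$ of the nonlinearity to tend to $0$.

The theorem has two consequences for the untruncated datum.

\begin{corollary}\label{cor}
With constants depending only on $d$ and $a$, the following holds.
\begin{enumerate}
\item Let $d=2$, $\eps>0$, and let $u$ be the global solution with datum $a_L$. There is an event $\mathcal F$ of probability at least $1-CL^{-2}$ such that for all $t$ and $R$,
\[
\mathcal W_R(\one_{\mathcal F}u(t))\leq\exp\big(C_Re^{C\eps|t|\sqrt{\ln L}}\big)\,\eps^RL^{-1}.
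\]
This is at most $\eps^RL^{-1+o(1)}$ as long as $\eps|t|\sqrt{\ln L}\leq c\ln\ln L$.
\item Let $d\geq2$ and $0<\tau:=\eps t\leq c$. Let $u$ be any dissipative solution in the sense of Lions \cite[Section 4.4]{Li} with datum $a_L$, chosen measurably. There is a deterministic set $\mathcal B\subseteq\Lambda_*$ with $\#\mathcal B\leq Ce^{-c/\tau^2}L^d$ such that, for $\xi_1,\dots,\xi_m\in\Lambda_*\smallsetminus\mathcal B$ distinct up to sign,
\[
\mathcal D(\eps^{-1}u(t);\xi_1,\dots,\xi_m)\leq Cm\big(\tau L^{-d/2}+e^{-c/\tau^2}\big).
\]
\end{enumerate}
\end{corollary}

\begin{remark}
One case is left open: the Euler equation with the untruncated datum and $\eps t$ fixed. There the corollary leaves an error $e^{-c/\tau^2}$, which is smaller than any power of $\tau$ uniformly in $L$, but does not tend to $0$ as $L\to\infty$.
\end{remark}

\subsection{Notations}

We write $\an\xi=(1+|\xi|^2)^{1/2}$ and $\hat f(\xi)=V^{-1/2}\int_{L\T^d}f(x)e^{-i\xi\cdot x}dx$. The spectrum of $f$ is the support of $\hat f$. The norm of $L^q(L\T^d)$, for the Lebesgue measure, is $\|\cdot\|_q$, and $(\cdot,\cdot)$ is the real $L^2$ product. We also set $|f|_1=V^{-1/2}\sum_\xi|\hat f(\xi)|$. The Leray projection is taken with $P(0)=0$.

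A solution is called analytic if it satisfies Duhamel's formula and if $\sum_\xi e^{\alpha|\xi|}|\hat u(t,\xi)|$ is bounded in $t$ for some $\alpha>0$. Joint cumulants are denoted by $\kappa$. Constants may change from line to line, and depend on $R$ only when indicated.

\section{Asymptotic independence of the full solutions}\label{sec:gen}

We divide $u$ by $\sigma\sqrt p$ and multiply the time by $A^r(\sigma\sqrt p)^{N-1}$. This rescales $\omega$ and replaces $\Psi$ by $A^{-r}\Psi$, which is still tame. We may thus assume in this section that
\begin{equation}\label{norm}
\sigma=p^{-1/2},\qquad|\Psi|\leq\max\Big(1,\max_j\frac{\an{\xi_j}}A\Big),\qquad T=c,\qquad\tau=|t|\,p^{-\frac{N-1}2}.
\end{equation}
The number $T$ will be chosen small at the end.

The iterate $u_n$ is a polynomial of degree $k_n=(N-1)n+1$ in the $g_\xi$. It has zero mean, and its spectrum lies in $\{\an\xi\leq k_nA\}$. Since $AL\leq e^p$, we have for $k\geq1$
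\begin{equation}\label{count}
\#\{\xi\in\Lambda\;|\;|\xi|_\infty\leq kA\}\leq(3k)^de^{dp}.
\end{equation}

\subsection{Majorants}

\begin{definition}
Let $\Phi$ and $\Phi'$ be polynomials in the indeterminates $(g_\xi)_{\xi\in\Lambda_*}$, the first with coefficients in a normed space and the second with nonnegative coefficients. We write $\Phi\preceq\Phi'$ if the norm of each coefficient of $\Phi$ is at most the corresponding coefficient of $\Phi'$.
\end{definition}

This relation is compatible with sums, integrals and multilinear maps of norm at most $1$. Our majorants are built from the real Gaussian field
\[
G(x)=V^{-1/2}\sum_\xi|a_\xi|\,g_\xi\,e^{i\xi\cdot x},\qquad\E G(x)^2\leq1/p .
\]
Since $\bar g_\xi=g_{-\xi}$, the relation $\Phi\preceq\widehat{G^k}(\xi)$ implies $\bar\Phi\preceq\widehat{G^k}(-\xi)$.

\begin{proposition}\label{prop:maj}
With $C_0=N2^N$, we have
\[
\hat u_n(t,\xi)\preceq(C_0|t|)^n\,\widehat{G^{k_n}}(\xi),\qquad\partial_t\big(e^{-it\omega(\xi)}\hat u_n(t,\xi)\big)\preceq nC_0^n|t|^{n-1}\,\widehat{G^{k_n}}(\xi).
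\]
\end{proposition}

\begin{proof}
Let $c_0=1$ and $c_{n+1}=N\sum_{n_1+\dots+n_N=n}\prod_jc_{n_j}$. In the definition of $u_{n+1}$, the symbol is bounded by $k_n\leq N(n+1)$, and $e^{it\omega}$ is unitary. By induction, both relations hold with $c_n$ in place of $C_0^n$. Finally, $c_n/N^n$ counts the $N$-ary trees with $n$ nodes, so it is at most $\binom{Nn}n\leq2^{Nn}$.
\end{proof}

\subsection{Expectations}

The next statement rests on the count of free frequencies in \cite[Section 2.2]{dS}.

\begin{proposition}\label{prop:exp}
Let $\xi_1,\dots,\xi_R\in\Lambda_*$, let $\Phi_l\preceq\widehat{G^{m_l}}(\xi_l)$ be scalar polynomials, and let $S=\sum m_l$. Then
\[
\Big|\E\prod_l\Phi_l\Big|\leq(S/p)^{S/2},\qquad|\kappa(\Phi_1,\dots,\Phi_R)|\leq(S/p)^{S/2}\,V^{1-R/2},
\]
and the cumulant vanishes if $S<2R-2$.
\end{proposition}

\begin{proof}
Expand in monomials and apply Wick's formula. Each pairing of the $S$ Gaussian factors defines a multigraph on $\{1,\dots,R\}$ with $S/2$ edges. There are at most $S^{S/2}$ pairings. The moment is the sum over all of them, and the cumulant is the sum over the connected ones.

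As $\E(g_\eta g_{\eta'})=\one_{\eta+\eta'=0}$ is nonnegative, it suffices to treat $\Phi_l=\widehat{G^{m_l}}(\xi_l)$. A pairing then contributes
\[
V^{-(S-R)/2}\sum_{(\eta_e)}\prod_e|a_{\eta_e}|^2,
\]
where the oriented edges carry frequencies $\eta_e$ whose signed sum at each vertex $l$ is $\xi_l$. Suppose that the graph has $\gamma$ components. The frequencies on the $R-\gamma$ edges of a spanning forest are determined by the others. The contribution is therefore at most
\[
V^{-(S-R)/2}\,\sigma^{2(R-\gamma)}\,(V\sigma^2)^{S/2-R+\gamma}=\sigma^SV^{\gamma-R/2}.
\]
It vanishes if some component has a single vertex, because $\xi_l\neq0$. So we may assume $\gamma\leq R/2$. For the cumulant we have $\gamma=1$, which requires $S/2\geq R-1$.
\end{proof}

\subsection{Estimates}

Let $M=\lceil p\rceil\leq2p$. For $1\leq j\leq N$ and $\bn=(n_1,\dots,n_{N-1})\in\{0,\dots,M\}^{N-1}$, we set $|\bn|=\sum n_i$ and
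\[
\mathcal L_{\bn,j}(t)f=J(u_{n_1}(t),\dots,f,\dots,u_{n_{N-1}}(t)),
\]
with $f$ in position $j$.

\begin{proposition}\label{prop:random}
There are a constant $C_1$, independent of $T$, and a continuous random function $\lambda\geq1$ such that the following holds with probability at least $1-e^{-2p}$. We have $\int_{-T}^T\lambda\leq3T$, and for $|t|\leq T$,
\begin{align}
|\hat u_n(t,\xi)|&\leq C_1(C_1T)^n\qquad\text{for all }\xi\text{ and all }n\leq NM+1,\label{low}\\
\|\mathcal L_{\bn,j}(t)f\|_2&\leq C_1\lambda(t)\,(m+1)\,(C_1T)^{|\bn|}\,\|f\|_2\label{op}
\end{align}
for all $\bn,j$, all $m\in\N$ and all $f$ with spectrum in $\{\an\xi\leq k_mA\}$.
\end{proposition}

\begin{proof}
All the polynomials below have a degree $k\leq Cp$. To such a degree we associate $q=\lceil p/k\rceil$, so that $p\leq qk\leq Cp$.

\emph{Step 1: coefficients.} For $n\leq NM+1$, $k=k_n$ and $\an\xi\leq kA$, let
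\[
Z_{n,\xi}=T^{-n}\sup_{|t|\leq T}|\hat u_n(t,\xi)|.
\]
By Proposition \ref{prop:exp}, a scalar polynomial $\Phi\preceq\widehat{G^k}(\xi)$ with $\xi\neq0$ satisfies $\E|\Phi|^{2q}\leq(2qk/p)^{qk}$. We apply this to the datum if $n=0$, and to the time derivative in Proposition \ref{prop:maj} otherwise. Minkowski's inequality gives $\E Z_{n,\xi}^{2q}\leq C^{2qk}$.

\emph{Step 2: operators on one cube.} Let $\mathcal L=\mathcal L_{\bn,j}(t)$, whose degree is $k=(N-1)(|\bn|+1)$. For $z\in\Lambda$, let $\Pi_z$ be the projection on the frequencies $|\xi-z|_\infty\leq A$, and let $w_z=1+\an z/A$. By \eqref{norm} and Proposition \ref{prop:maj}, the matrix of $\mathcal L\Pi_z$ in the Fourier basis satisfies
\[
(\mathcal L\Pi_z)(\xi',\xi)\preceq b\,V^{-1/2}\widehat{G^k}(\xi'-\xi),\qquad b=\sqrt d\,k\,w_z(C_0T)^{|\bn|}.
\]
The right-hand side is the matrix of the multiplication by $bG^k$. Expand the trace of $((\mathcal L\Pi_z)^*\mathcal L\Pi_z)^q$. In the majorant, keep the first frequency in the cube and let the others run over all of $\Lambda$. With \eqref{count}, this yields
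\[
\operatorname{Tr}\big((\mathcal L\Pi_z)^*\mathcal L\Pi_z\big)^q\preceq D\,3^de^{dp}\,b^{2q}\,V^{-1}\int G(x)^{2qk}dx .
\]
Monomials have nonnegative expectations, and $\E G(x)^{2qk}\leq(2qk/p)^{qk}$. Since $p\leq qk\leq Cp$, the variable
\[
Z_{\bn,j,z}(t)=w_z^{-1}T^{-|\bn|}\,\|\mathcal L\Pi_z\|_{L^2\to L^2}
\]
also satisfies $\E Z_{\bn,j,z}(t)^{2q}\leq C^{2qk}$.

\emph{Step 3: the event.} Apply Definition \ref{def:tame} with $\rho=Ae^{dNp}$, which exceeds $k_MA$ and $\sqrt dA$. Let $\mathcal Z$ consist of all $z\in\Lambda$ with $|z|<\rho^Q$, together with one point of $\Lambda$ in each class that meets $\Lambda$, for each $j$. There are at most $e^{Cp}$ variables $Z_{n,\xi}$ and $Z_{\bn,j,z}$ with $z\in\mathcal Z$. Hence, for a large constant $B$ and each $t$, the sum of $\E(Z/B^k)^{2q}$ over all of them is at most
\[
e^{Cp}(C/B)^{2p}\leq e^{-2p}/4 .
\]
Set
\[
\lambda(t)=1+\sum_{\bn,j}\sum_{z\in\mathcal Z}\big(Z_{\bn,j,z}(t)/B^k\big)^{2q},
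\]
so that $Z_{\bn,j,z}(t)\leq B^k\lambda(t)$ for $z\in\mathcal Z$. By Markov's inequality, with probability at least $1-e^{-2p}$, we have $\int_{-T}^T\lambda\leq3T$ and $Z_{n,\xi}\leq B^{k_n}$ for all $n\leq NM+1$ and all $\xi$. We work on this event, where \eqref{low} holds.

\emph{Step 4: all cubes.} Let $z\in\Lambda\smallsetminus\mathcal Z$, and let $z'\in\mathcal Z$ be in its class. By tameness, Young's inequality, \eqref{count} and \eqref{low},
\[
\Big\|\frac{e^{-iz\cdot x}\mathcal L\Pi_ze^{iz\cdot x}}{\an z}-\frac{e^{-iz'\cdot x}\mathcal L\Pi_{z'}e^{iz'\cdot x}}{\an{z'}}\Big\|\leq\frac1\rho\prod_{i=1}^{N-1}|u_{n_i}|_1\leq\frac{C^kT^{|\bn|}}A .
\]
Moreover $w_{z'}/\an{z'}\leq2/A$ and $\an z/A\leq w_z$. It follows that $\|\mathcal L\Pi_z\|\leq C^k\lambda(t)w_zT^{|\bn|}$ for every $z\in\Lambda$.

Finally, split the spectrum of $f$ along a grid of side $A$. Each piece $f'$ satisfies $f'=\Pi_zf'$ for some $z$ with $w_z\leq1+k_m$. The operator $\mathcal L$ moves frequencies by at most $kA$, so each frequency lies in the spectrum of at most $(2k+2)^d$ of the $\mathcal Lf'$. Summing the squares gives \eqref{op}.
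\end{proof}

The higher iterates are now controlled deterministically.

\begin{proposition}\label{prop:high}
If $T$ is small enough, then on the event of Proposition \ref{prop:random} we have $|\hat u_n(t,\xi)|\leq C_1e^{-2n}$ for all $n$, $\xi$ and $|t|\leq T$.
\end{proposition}

\begin{proof}
Set $s=d+2$, $\delta=e^{-2}/2$, $\mu=e^{-dNp}$ and $\vartheta(t)=\delta+C_2|\int_0^t\lambda|$, with $C_2$ to be chosen. We prove that
\begin{equation}\label{ind}
\|u_n(t)\|_2\leq\mu\,(n+1)^{-s}\,\vartheta(t)^n\qquad\text{for }n>M .
\end{equation}
For $M<n\leq NM+1$ and $T$ small, this follows from \eqref{count} and \eqref{low}, because $p<n$. For $T$ small we also have $(C_1T)^n\leq(n+1)^{-2}\delta^n$ for all $n$, and
\begin{equation}\label{w1}
|u_n|_1\leq Ce^{dp}(n+1)^{-2}\delta^n\qquad\text{for }n\leq M.
\end{equation}
If $n>M$ satisfies \eqref{ind}, the Cauchy--Schwarz inequality and \eqref{count} give
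\begin{equation}\label{w2}
|u_n|_1\leq C\mu e^{dp}(n+1)^{-2}\vartheta^n .
\end{equation}

Let $n\geq NM+1$ and assume \eqref{ind} up to rank $n$. Let $n_1+\dots+n_N=n$, and let $m=n_j$ be a largest index. Then $m\geq n/N>M$. We claim that
\[
\|J(u_{n_1},\dots,u_{n_N})\|_2\leq C\lambda\,(m+1)\,\|u_m\|_2\prod_{i\neq j}(n_i+1)^{-2}\vartheta^{n_i}.
\]
If all the other indices are at most $M$, this follows from \eqref{op}. Otherwise, Young's inequality bounds the left-hand side by $k_m\|u_m\|_2\prod_{i\neq j}|u_{n_i}|_1$. We then use \eqref{w1} and \eqref{w2}, the latter at least once, and $\mu e^{d(N-1)p}\leq1$.

We insert \eqref{ind} for $u_m$ and sum over the indices. With $C_3$ independent of $C_2$ and $T$, we get
\[
\|u_{n+1}(t)\|_2\leq C_3\mu(n+1)^{1-s}\Big|\int_0^t\lambda\vartheta^n\Big|\leq\frac{C_3}{C_2}\,\mu(n+1)^{-s}\vartheta(t)^{n+1}.
\]
The choice $C_2=2^sC_3$ closes the induction. We finally impose $3C_2T\leq\delta$, so that $\vartheta\leq e^{-2}$. The result follows from \eqref{low} and \eqref{ind}.
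\end{proof}

\subsection{Conclusion}\label{subsec:concl}

\begin{proof}[Proof of Theorem \ref{th:gen}]
Taking $c\leq1/C_1$, we obtain $\PP(\mathcal E)\geq1-e^{-2p}$.

Write $\|f\|_{(\alpha)}=\sum e^{\alpha|\xi|}|\hat f(\xi)|$. On $\mathcal E$, the series $\sum u_n$ converges absolutely in this norm for $\alpha=1/(NA)$, uniformly in time. At fixed $L$, for $0\leq\alpha'<\alpha\leq1$,
\[
\|J(f_1,\dots,f_N)\|_{(\alpha')}\leq\frac C{\alpha-\alpha'}\prod_j\|f_j\|_{(\alpha)}.
\]
So the sum is an analytic solution. Let $w$ be the difference of two solutions with the same datum, both bounded in some $\|\cdot\|_{(\alpha)}$. Iterating this inequality $m$ times, with steps $\alpha/m$, gives $\|w(t)\|_{(0)}\leq C'(C'm|t|)^m/m!$, where $C'$ depends on these bounds and on $\alpha$. Thus $w=0$ for $|t|<1/(eC')$, and then on $[-T,T]$ by repetition.

The substitution $g_\xi\mapsto e^{i\xi\cdot y}g_\xi$ preserves the law of $(g_\xi)$ and the event $\mathcal E$, and it multiplies $\hat u(t,\xi)$ by $e^{i\xi\cdot y}$. Hence $\kappa_R=0$ unless $\sum\xi_l=0$.

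By multilinearity,
\[
\kappa_R=\sum_{n_1,\dots,n_R}\kappa(\one_{\mathcal E}\Phi_1,\dots,\one_{\mathcal E}\Phi_R),\qquad\Phi_l=\hat u_{n_l}^{(i_l)}(t,\xi_l).
\]
We cut this sum according to the \emph{total} order $n=\sum n_l$, which is why $c$ does not depend on $R$. There are at most $(n+1)^R$ terms of order $n$. By the definition of $\mathcal E$, those with $n>M$ contribute at most
\[
C_R\sum_{n>M}(n+1)^Re^{-2n}\leq C_R\,p^{-R/2}e^{-p}=C_R\sigma^Re^{-p}.
\]

Let now $n\leq M\leq2p$. We use Propositions \ref{prop:maj} and \ref{prop:exp}, together with the inequality $(x+y)^{x+y}\leq(2x)^x(2y)^y$. For $I\subseteq\{1,\dots,R\}$, they give
\begin{gather}
\Big(\E\prod_{l\in I}|\Phi_l|^2\Big)^{1/2}\leq C_R\,\sigma^{\#I}(CT)^{\sum_{l\in I}n_l},\label{l2}\\
|\kappa(\Phi_1,\dots,\Phi_R)|\leq C_R\,\sigma^RV^{1-R/2}\Big(C|t|(n/p)^{\frac{N-1}2}\Big)^n,\label{uncut}
\end{gather}
with $C$ independent of $R$ and $T$. A cumulant is a linear combination of products of moments. By \eqref{l2} and the Cauchy--Schwarz inequality, removing the indicators costs at most $C_R\sigma^R(CT)^ne^{-p}$ per term. Therefore, for $T$ small,
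\begin{equation}\label{reduction}
\Big|\kappa_R-\sum_{n_1+\dots+n_R\leq M}\kappa(\Phi_1,\dots,\Phi_R)\Big|\leq C_R\sigma^Re^{-p}.
\end{equation}
The remaining cumulants vanish unless $(N-1)n+R\geq2R-2$, that is, unless $n\geq\nu:=\lceil\frac{R-2}{N-1}\rceil$. The last factor in \eqref{uncut} is then at most $C_R\tau^\nu(n+1)^{N\nu}(CT)^{n-\nu}$. Summing over $n$ proves \eqref{est:cum}.

For \eqref{est:wick}, expand the moment in cumulants over the partitions $\mathcal O$ of $\{1,\dots,R\}$. Partitions with a singleton contribute $0$, and pairings give Wick's formula. Any other partition contributes at most $C_R\sigma^R(\tau L^{-d(R-2\#\mathcal O)/2}+e^{-p})$. The integer $R-2\#\mathcal O$ is then positive and has the parity of $R$.
\end{proof}

\section{The Euler equation beyond the logarithmic regime}

The scaling $u\mapsto H^{-1}u(t/H)$ replaces $(\eps,H,t)$ by $(\eps/H,1,Ht)$. Until the proof of Corollary \ref{cor}, we thus assume $H=1$ and $\eps\leq1$, and we write $u=u^1$. We take $t\geq0$; negative times are treated in the same way.

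\subsection{Well-posedness, uniformly in the size of the torus}

The estimates of this subsection are of a classical type, see \cite{BCD}. We prove them because they must not involve $L$ or $\|u\|_\infty$, for which we have no uniform bound.

\begin{proposition}\label{prop:wp}
Let $I(t)=\int_0^t\|\nabla u\|_\infty$. For every realization, $u$ is smooth on $[0,c]$ and $I(c)\leq1$. If $d=2$, it is globally smooth and $I(t)\leq e^{Ct}$. In both cases, $\|\nabla^ku(t)\|_\infty\leq Ce^{CI(t)}$ for $k=1,2,3$.
\end{proposition}

\begin{proof}
On a fixed torus, a smooth solution persists as long as $I$ is finite \cite{MB}. So a priori bounds suffice.

Let $(\Delta_j)_{j\in\Z}$ be homogeneous Littlewood--Paley projections, with symbols supported in $2^{j-1}\leq|\xi|\leq2^{j+1}$. For $s>0$, set $[u]_s=\sup_j2^{js}\|\Delta_ju\|_\infty$. Fix $j$ and write $u=u_<+u_>$, with $u_<=\sum_{k\leq j-4}\Delta_ku$. Then
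\[
\|\nabla u_<\|_\infty\leq C\|\nabla u\|_\infty,\qquad\|u_>\|_\infty\leq C_s\min\big(2^{-j}\|\nabla u\|_\infty,\,2^{-js}[u]_s\big).
\]
The operator $T_j=\Delta_jP$ is the convolution on $\R^d$ with $\phi_j=2^{jd}\phi(2^j\cdot)$, for a fixed matrix-valued Schwartz function $\phi$. It annihilates $u_<$ and $u_<\cdot\nabla u_<$. Hence
\[
(\partial_t+u_<\cdot\nabla)\Delta_ju=-[T_j,u_<\cdot\nabla]u_>-T_j(u_>\cdot\nabla u_<)-T_j\operatorname{div}(u_>\otimes u_>).
\]
The commutator equals
\[
\sum_i\int_{\R^d}\big(u_<^{(i)}(y)-u_<^{(i)}(x)\big)\,\partial_i\phi_j(x-y)\,u_>(y)\,dy .
\]
Each of the three terms is therefore bounded by $C\|\nabla u\|_\infty\|u_>\|_\infty\leq C_s2^{-js}\|\nabla u\|_\infty[u]_s$. Integrating along the flow of $u_<$ and using Gronwall's lemma, we get $[u(t)]_s\leq[u(0)]_se^{C_sI(t)}$.

Set $Y=[u]_{1/2}+[u]_4$. As $\Theta$ is bounded and $\chi$ is compactly supported, $Y(0)\leq C$. Summing over $j$ gives
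\[
\|\nabla^ku\|_\infty\leq CY\leq Ce^{CI},\qquad k=1,2,3 .
\]
In particular $I'\leq Ce^{CI}$, so $I(c)\leq1$ for $c$ small.

If $d=2$, the vorticity is transported and remains bounded by $C$. Thus $\|\Delta_j\nabla u\|_\infty\leq C\min(1,2^{-|j|/2}Y)$. We deduce $I'\leq C\ln(e+Y)\leq C(1+I)$, which concludes the proof.
\end{proof}

We fix $t$ in the range of Proposition \ref{prop:wp}. From now on, $x\lesssim y$ means $x\leq\exp(C'e^{Ct})\,y$. Here $C$ is the constant of that proposition, and $C'$ may also depend on $R$ and on Lebesgue exponents.

Let $\mathcal U(s,s')$ be the propagator, on fields $v=Pv$, of the linearized equation
\[
\partial_sv+P(u\cdot\nabla v+v\cdot\nabla u)=0 .
\]

\begin{proposition}\label{prop:lin}
For $1<q<\infty$, $k\in\{0,1,2\}$ and $0\leq s'\leq s\leq t$, the norm of $\mathcal U(s,s')P$ on $W^{k,q}$ is $\lesssim1$.
\end{proposition}

\begin{proof}
The fields $u\cdot\nabla v$ and $v\cdot\nabla u$ have zero mean and the same divergence. The equation can thus be written
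\[
\partial_sv+u\cdot\nabla v=(\mathrm{Id}-2P)(v\cdot\nabla u).
\]
The projection $P$ is bounded on $L^q$, with a norm independent of $L$ by scaling. Since $u$ is divergence free,
\[
\frac d{ds}\|\nabla^kv\|_q\leq C_q\sum_{m=0}^k\|\nabla^{m+1}u\|_\infty\|\nabla^{k-m}v\|_q .
\]
We apply Gronwall's lemma for $k=0,1,2$ in turn. Only $\|\nabla u\|_\infty$ enters the exponential, so Proposition \ref{prop:wp} gives the result.
\end{proof}

\subsection{Estimates on the initial datum}

Let $\mathcal H$ be the finite-dimensional space of real functions with spectrum in $\Lambda_*\cap\operatorname{supp}a$, with the norm $|h|=\|h\|_2$. The element $X\in\mathcal H$ with Fourier coefficients $g_\xi$ is a standard Gaussian vector. We have $a_L=\eps\mathcal SX$, where $\mathcal S=a(D)$. By the Plancherel and Cauchy--Schwarz inequalities,
\begin{equation}\label{S}
\|\mathcal Sh\|_q\leq C|h|,\qquad2\leq q\leq\infty .
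\end{equation}
We write $\mathrm DF$ and $\mathrm D^2F$ for the gradient and Hessian of a function on $\mathcal H$.

We use two standard facts, see \cite{Pi} and \cite{Ch}. They hold in any dimension, for $\mathcal C^1$ functions whose gradient has polynomial growth. The first is the Poincar\'e inequality
\begin{equation}\label{poinc}
\E|F-\E F|^m\leq C_m\,\E|\mathrm DF|^m,\qquad m\geq2,
\end{equation}
where $C_m$ depends only on $m$. The second is the covariance identity
\begin{equation}\label{cov}
\operatorname{Cov}(F,\Phi)=\int_0^1\E\big(\mathrm DF(X_\theta),\mathrm D\Phi(X)\big)\,d\theta,\qquad X_\theta=\theta X+\sqrt{1-\theta^2}X',
\end{equation}
where $X'$ is an independent copy of $X$.

A \emph{test mode} of frequency $\xi\in\Lambda_*$ is a field $\psi=V^{-1/2}\cos(\xi\cdot x)e_i$ or $\psi=V^{-1/2}\sin(\xi\cdot x)e_i$, where $(e_i)$ is the canonical basis.

\begin{proposition}\label{prop:datum}
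The estimates \eqref{est:datum} hold.
\end{proposition}

\begin{proof}
For each $x$, $a_L(x)$ is centred Gaussian with variance at most $C\eps^2$. So the set $\Omega=\{x\;|\;|a_L(x)|>1/2\}$ satisfies $\E|\Omega|\leq CVe^{-c/\eps^2}$. By Bernstein's inequality, $\|\nabla a_L\|_\infty\leq C\|a_L\|_\infty$. Hence $\|a_L\|_\infty>1$ implies $|\Omega|\geq c$, and Markov's inequality gives the second estimate.

Next, $a_L^1-a_L=P\chi(D)(\Theta(a_L)-a_L)$. For a test mode $\psi$, the variable $(\Theta(a_L)-a_L,\psi)$ is centred by translation invariance. As $\Theta'(a_L)=\mathrm{Id}$ outside $\Omega$, its gradient has squared norm at most $C\eps^2|\Omega|/V$. The first estimate follows from \eqref{poinc}.
\end{proof}

\subsection{Derivatives of a Fourier mode}

Let $\psi$ be a test mode of frequency $\xi$, and set
\begin{equation}\label{defF}
F(X)=\eps^{-1}(u(t),\psi).
\end{equation}
This variable is centred by translation invariance. The datum is a smooth function of $X$ with values in $\mathcal C^\infty$. By the usual Sobolev estimates on differences at fixed $L$, so is $u(t)$, and $F$ is smooth.

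The derivative of $u$ in the direction $h\in\mathcal H$ is $\eps v_h$, where
\[
v_h(s)=\mathcal U(s,0)P\chi(D)\big[\Theta'(a_L)\mathcal Sh\big].
\]
By Proposition \ref{prop:lin},
\begin{equation}\label{vh}
\|v_h(s)\|_{W^{2,q}}\lesssim\|\mathcal Sh\|_q,\qquad1<q<\infty .
\end{equation}
Taking $q=2$ and using \eqref{poinc}, we obtain
\begin{equation}\label{lip}
|\mathrm DF|\lesssim1,\qquad\E|F|^{2R}\lesssim1 .
\end{equation}

For $x\in L\T^d$ and $1\leq i\leq d$, define $k_{x,i}\in\mathcal H$ by $(k_{x,i},h)=(\mathcal Sh)^{(i)}(x)$. By \eqref{S},
\begin{equation}\label{frame}
|k_{x,i}|\leq C,\qquad\sum_i\int(k_{x,i},h)^2dx\leq C|h|^2 .
\end{equation}

\begin{lemma}\label{lem:hess}
For all $X,h\in\mathcal H$,
\[
|\mathrm D^2F\,h|\lesssim\eps V^{-1/4}\|\mathcal Sh\|_4,\qquad\sum_i\int|\mathrm D^2F\,k_{x,i}|^4dx\lesssim\eps^4V^{-1}.
\]
\end{lemma}

\begin{proof}
Let $\varphi(s)=(\mathcal U(t,s)P)^*\psi$. Proposition \ref{prop:lin} with $q=4/3$ gives $\|\varphi(s)\|_4\lesssim\|\psi\|_4\leq V^{-1/4}$. We differentiate the equation twice and use Duhamel's formula:
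\[
\eps^{-1}\mathrm D^2F(h,h')=\big(\chi(D)\varphi(0),\Theta''(a_L)(\mathcal Sh,\mathcal Sh')\big)-\int_0^t\big(\varphi,\,v_h\cdot\nabla v_{h'}+v_{h'}\cdot\nabla v_h\big)\,ds .
\]
To treat both terms at once, let $\Sigma$ be the disjoint union of $L\T^d$ and $[0,t]\times L\T^d$, with their Lebesgue measures. On the first piece, set $f=|\chi(D)\varphi(0)|$ and $\mathcal Th=\mathcal Sh$. On the second, set $f=|\varphi|$ and $\mathcal Th=(v_h,\nabla v_h)$.

The embedding $W^{2,2d}\subset W^{1,\infty}$ is uniform in $L\geq3$. So \eqref{S} and \eqref{vh} give
\[
\|f\|_{L^4(\Sigma)}\lesssim V^{-1/4},\qquad\|\mathcal Th\|_{L^4(\Sigma)}\lesssim\|\mathcal Sh\|_4,\qquad\|\mathcal Th\|_{L^2(\Sigma)}+\|\mathcal Th\|_{L^\infty(\Sigma)}\lesssim|h| .
\]
We have $|\mathrm D^2F(h,h')|\leq C\eps\int_\Sigma f|\mathcal Th||\mathcal Th'|$, and hence
\[
|\mathrm D^2F\,h|^2\lesssim\eps^2\int_\Sigma f^2|\mathcal Th|^2 .
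\]
H\"older's inequality yields the first estimate. For the second, the Cauchy--Schwarz inequality and $\|\mathcal Tk_{x,i}\|_{L^2(\Sigma)}\lesssim1$ give
\[
|\mathrm D^2F\,k_{x,i}|^4\lesssim\eps^4\int_\Sigma f^4|\mathcal Tk_{x,i}|^2 .
\]
For each $\zeta\in\Sigma$, the components of $h\mapsto\mathcal Th(\zeta)$ are linear forms of norm $\lesssim1$. By \eqref{frame}, we thus have $\sum_i\int|\mathcal Tk_{x,i}(\zeta)|^2dx\lesssim1$. We conclude with Fubini's theorem.
\end{proof}

The multiplier $a$ is merely bounded, so $\mathcal S$ need not be bounded on $L^4$ uniformly in $L$. The next lemma gets around this by averaging.

\begin{lemma}\label{lem:L4}
We have $\E\|\mathcal S\,\mathrm DF\|_4^4\lesssim V^{-1}$.
\end{lemma}

\begin{proof}
By Gaussian integration by parts, $\E\,\mathrm DF=\E(FX)$. By translation invariance, its spectrum lies in $\{\xi,-\xi\}$, and by \eqref{lip} its norm is $\lesssim1$. Thus $\|\mathcal S\,\E\,\mathrm DF\|_\infty\lesssim V^{-1/2}$, and $\|\mathcal S\,\E\,\mathrm DF\|_4^4\lesssim V^{-1}$.

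The gradient of $(\mathcal S\,\mathrm DF)^{(i)}(x)=(k_{x,i},\mathrm DF)$ is $\mathrm D^2F\,k_{x,i}$. By \eqref{poinc} and Lemma \ref{lem:hess},
\[
\E\|\mathcal S(\mathrm DF-\E\,\mathrm DF)\|_4^4\leq C\,\E\sum_i\int|\mathrm D^2F\,k_{x,i}|^4dx\lesssim V^{-1}.\qedhere
\]
\end{proof}

\subsection{Conclusion}

Let $F_1,F_2,\dots$ be variables of the form \eqref{defF}, and set
\[
\Gamma_{ll'}=\int_0^1\big(\mathrm DF_l(X_\theta),\mathrm DF_{l'}(X)\big)\,d\theta .
\]
By \eqref{cov}, $\E\Gamma_{ll'}=\E(F_lF_{l'})$.

\begin{lemma}\label{lem:Gamma}
We have $\operatorname{Var}\Gamma_{ll'}\lesssim\eps^2V^{-1}$.
\end{lemma}

\begin{proof}
The gradient of the integrand with respect to $(X,X')$ has norm at most
\[
|\mathrm D^2F_l(X_\theta)\,\mathrm DF_{l'}(X)|+|\mathrm D^2F_{l'}(X)\,\mathrm DF_l(X_\theta)| .
\]
By Lemma \ref{lem:hess}, this is $\lesssim\eps V^{-1/4}\big(\|\mathcal S\,\mathrm DF_{l'}(X)\|_4+\|\mathcal S\,\mathrm DF_l(X_\theta)\|_4\big)$. Since $X_\theta$ has the law of $X$, the result follows from \eqref{poinc} and Lemma \ref{lem:L4}.
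\end{proof}

\begin{proof}[Proof of Theorem \ref{th:Euler}]
In view of Propositions \ref{prop:wp} and \ref{prop:datum}, only \eqref{est:Euler} and \eqref{est:law} remain. By \eqref{cov},
\[
\E(F_1\cdots F_R)=\sum_{l=2}^R\E\Big(\Gamma_{1l}\prod_{l'\neq1,l}F_{l'}\Big).
\]
By Lemma \ref{lem:Gamma} and \eqref{lip}, replacing $\Gamma_{1l}$ by $\E(F_1F_l)$ produces an error $\lesssim\eps V^{-1/2}$. By induction on $R$, the $F_l$ satisfy Wick's formula with an error of this size. The real and imaginary parts of $\eps^{-1}\hat u^{(i)}(t,\xi)$ are of the form $\pm F$. So \eqref{est:Euler} follows by multilinearity, once the scaling is undone.

For \eqref{est:law}, let $\mathbf F\in\R^{2dm}$ collect these real and imaginary parts for $\xi_1,\dots,\xi_m$. Let $Z$ be an independent centred Gaussian vector with the same covariance. By translation invariance, $\E(\hat u(t,\xi)\otimes\hat u(t,\eta))=0$ unless $\xi+\eta=0$. Hence the $m$ blocks of $Z$ are independent. Set $\mathbf F_\alpha=\sqrt\alpha\,\mathbf F+\sqrt{1-\alpha}\,Z$. By \eqref{cov} and integration by parts in $Z$,
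\[
\frac d{d\alpha}\E f(\mathbf F_\alpha)=\frac12\sum_{l,l'}\E\big[(\Gamma_{ll'}-\E\Gamma_{ll'})\,\partial_l\partial_{l'}f(\mathbf F_\alpha)\big].
\]
In absolute value, this is at most $(\sum_{l,l'}\operatorname{Var}\Gamma_{ll'})^{1/2}\lesssim m\eps V^{-1/2}$. We integrate over $\alpha\in(0,1)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
We return to the original variables.

1. Take $H=C_*\eps\sqrt{\ln L}$ and $\mathcal F=\{\|a_L\|_\infty\leq H\}$. For $C_*$ large, \eqref{est:datum} gives $\PP(\mathcal F^c)\leq CL^{-2}$. On $\mathcal F$ we have $u=u^H$. By \eqref{lip} and the Cauchy--Schwarz inequality, inserting $\one_{\mathcal F}$ changes a moment of order at most $R$ of $\eps^{-1}\hat u^H$ by at most $\exp(C_Re^{CH|t|})L^{-1}$. We conclude with \eqref{est:Euler}.

2. Take $H=c/t\geq\eps$, with $c$ as in Theorem \ref{th:Euler}. The only property of dissipative solutions that we need is their defining stability inequality with respect to smooth solutions \cite[Section 4.4]{Li}. Together with Proposition \ref{prop:wp}, it gives
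\[
\|u(t)-u^H(t)\|_2\leq\exp\Big(\int_0^t\|\nabla u^H\|_\infty\Big)\|a_L-a_L^H\|_2\leq e\,\|a_L-a_L^H\|_2 .
\]
Both data have their spectrum in the support of $\chi$. By \eqref{est:datum}, there is $c'>0$ such that
\[
\sum_\xi\E|\hat u(t,\xi)-\hat u^H(t,\xi)|^2\leq C\eps^2L^de^{-3c'/\tau^2}.
\]
Let $\mathcal B$ be the set of $\xi\in\Lambda_*$ for which the summand exceeds $\eps^2e^{-2c'/\tau^2}$. Then $\#\mathcal B\leq CL^de^{-c'/\tau^2}$. For frequencies outside $\mathcal B$, replacing $\eps^{-1}u$ by $\eps^{-1}u^H$ changes $\mathcal D$ by at most $me^{-c'/\tau^2}$. It remains to apply \eqref{est:law}.
\end{proof}

\appendix

\section{Optimality of Theorem \ref{th:gen}}\label{app}

In this appendix, $L$ is an integer tending to infinity and $\omega=0$. Each component of $a_\xi$ equals $\eps$ for $0<|\xi|_\infty\leq1$, and $a_\xi=0$ otherwise. Thus $A$ is of order $1$ and $\sigma$ is of order $\eps$.

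\begin{proposition}[The time]
Consider the tame Hamiltonian equation $\partial_tu+u^{N-1}\partial_1u=0$. With probability tending to $1$, its classical solution breaks down before the time $C(\eps\sqrt{\ln L})^{1-N}$.
\end{proposition}

\begin{proof}
Let $b=a_L+\eps V^{-1/2}g_0$, where $g_0$ is an independent real standard Gaussian variable. The values of $b$ on the grid $\frac{2\pi L}{2L+1}\Z^d$ of the torus are independent centred Gaussian variables, with variance at least $\eps^2\pi^{-d}$.

Let $h=c\eps\sqrt{\ln L}$ with $c$ small. Choose $L^d$ disjoint pairs $(x,x')$ of grid points, with $x'$ following $x$ in the direction $e_1$. Each pair satisfies $b(x)\geq3h$ and $b(x')\leq0$ with probability at least $L^{-1/2}$. So, with probability tending to $1$, some pair does, and $|b-a_L|\leq h$. Then $a_L$ decreases from $2h$ to $h$ along a segment of length at most $\pi$ in the direction $e_1$. The characteristics issued from its ends meet by the time $\pi h^{1-N}$.
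\end{proof}

\begin{proposition}[The cumulants]
Let $D=1$, $N=2$ and $\Psi=\one_{\xi_1+\xi_2\neq0}$. Let $3\leq R\leq p$, $\xi_1=(R-1)e_1$ and $\xi_2=\dots=\xi_R=-e_1$. Then for $0\leq t\leq T$,
\[
|\kappa_R|\geq\eps^R\big((\eps t)^{R-2}V^{-(R-2)/2}-C_Re^{-p}\big).
\]
\end{proposition}

\begin{proof}
The iterates have nonnegative coefficients, so all the terms of the sum in \eqref{reduction} are nonnegative. The polynomial $\hat u_{R-2}(t,\xi_1)$ contains the monomial $t^{R-2}V^{-(R-2)/2}(\eps g_{e_1})^{R-1}$. The joint cumulant of $g_{e_1}^{R-1}$ and of $R-1$ copies of $g_{-e_1}$ is $(R-1)!$.
\end{proof}

\begin{proposition}[Tameness]
Let $\eps=1$, $D=2$, $N=4$ and $r=1$. There is a symbol $\Psi$, independent of $L$, such that with probability tending to $1$, equation \eqref{genEq} has no distribution-valued solution up to the time $CL^{-d/2}\ln L$.
\end{proposition}

\begin{proof}
Let $(\zeta_n)_{n\geq0}$ list the even, finitely supported maps $(\mathbb Q^d)^3\to\{-1,0,1\}$, each infinitely many times. Let $z_n=(3n+1)e_1$. For $\eta=(\eta_1,\eta_2,\eta_3)$, set
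\[
\Psi(\eta,\xi)(X_1,\dots,X_4)=\big(0,\ m(\eta,\xi)X_1^{(1)}X_2^{(1)}X_3^{(1)}X_4^{(2)}\big).
\]
Here $m(\eta,z_n)=n\zeta_n(\eta)$ if $\eta$ is rational with $\sum\eta_i=0$, $m(e_1,e_1,e_1,z_n)=n+1$, and $m=0$ otherwise.

The first component of a solution is constant in time. The coefficients $y_n=\hat u^{(2)}(t,z_n)$ satisfy $y_0=g_{e_1}$ and, for $n\geq1$,
\[
y_n'=n\gamma_ny_n+n\beta y_{n-1},\qquad y_n(0)=0,
\]
where $\beta=V^{-3/2}g_{e_1}^3$ and $\gamma_n=V^{-3/2}\sum\zeta_n(\eta)g_{\eta_1}g_{\eta_2}g_{\eta_3}$. This sum runs over the triples in the support of $(a_\xi)$ with $\sum\eta_i=0$. The $\gamma_n$ are real, and
\[
|\gamma_n|\leq\gamma:=V^{-3/2}\sum|\operatorname{Re}(g_{\eta_1}g_{\eta_2}g_{\eta_3})|,
\]
with $\gamma_n=\gamma$ for infinitely many $n$.

Write $y_n=g_{e_1}\beta^nx_n$. By induction, $x_n(t)\geq t^ne^{-n\gamma t}$. When $\gamma_n=\gamma$, it follows that
\[
x_n(t)\geq e^{2n\gamma t/3}x_n(t/3)\geq\big(te^{\gamma t/3}/3\big)^n .
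\]
The sum defining $\gamma$ has of order $V^2$ terms, each independent of all but $O(V)$ others. By Chebyshev's inequality, $\gamma\geq c\sqrt V$ with probability tending to $1$. Also $|\beta|\geq V^{-2}$ with probability tending to $1$. At the time $t=CV^{-1/2}\ln V$, we then have $|y_n|\geq2^n|g_{e_1}|$ for infinitely many $n$. These cannot be Fourier coefficients of a distribution.
\end{proof}

\end{document}
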